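\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\cs}{c^{\mathrm{spec}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stability optimizers for the subcritical Sobolev inequality]{Stability for the subcritical Sobolev inequality: attainment of the best constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sharp embedding $H^1(\R^d)\subset L^q(\R^d)$, $2<q<2^*$, is optimized by the manifold $\M$ of ground states of the nonlinear Schr\"odinger equation, and it obeys the stability estimate
\[
\|u\|_{H^1}^2-S\|u\|_{L^q}^2\ \ge\ c\,\inf_{h\in\M}\|u-h\|_{H^1}^2 .
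\]
We show that the best constant $c$ is attained for every $q$ if $d\le 2$. If $d\ge3$, it is attained for all but finitely many $q$, including all $q\le 2+\frac{20}{7d-12}$. At the remaining exponents, if there are any, $c$ equals the spectral gap of the linearized problem. The main step is to show that this gap belongs to a radial mode and to determine the sign of the third moment of that mode, although for $d\ge2$ neither the mode nor the ground state is explicit.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $d\ge1$ and $2<q<2^*$, where $2^*=\frac{2d}{d-2}$ for $d\ge3$ and $2^*=\infty$ for $d\le2$. The subcritical Sobolev inequality
\begin{equation}\label{sob}
\|u\|^2:=\|\nabla u\|_2^2+\|u\|_2^2\ \ge\ S\|u\|_q^2,\qquad u\in H^1(\R^d),
\end{equation}
with sharp constant $S$, is equivalent by scaling to the sharp Gagliardo--Nirenberg inequality. By Kwong's theorem \cite{Kw}, equality holds exactly on
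\[
\M=\{aQ(\cdot-y):\ a\in\R,\ y\in\R^d\},
\]
where $Q$ is the unique positive radial solution in $H^1(\R^d)$ of
\begin{equation}\label{nls}
-\Delta Q+Q=Q^{p},\qquad p:=q-1 .
\end{equation}
As $Q$ is non-degenerate, the argument of Bianchi and Egnell \cite{BE} gives
\begin{equation}\label{stab}
c(q):=\inf_{u\in H^1(\R^d)\setminus\M}\E(u)>0,\qquad
\E(u):=\frac{\|u\|^2-S\|u\|_q^2}{\dist(u,\M)^2},
\end{equation}
the distance being taken in the norm $\|\cdot\|$. Coercivity estimates of this type go back to Weinstein's work on solitary waves \cite{We}. A global version with prescribed $L^2$ norm underlies the stability theorem of Carlen, Frank and Lieb \cite{CFL} for the lowest eigenvalue of a Schr\"odinger operator. For stability of the equation \eqref{nls}, see \cite{ChFaLi}.

We are concerned with whether the infimum in \eqref{stab} is a minimum. For the critical Sobolev inequality the corresponding question was raised in \cite{DEFFL} and answered affirmatively by K\"onig \cite{Ko1,Ko2}. Stability optimizers have since been found for Caffarelli--Kohn--Nirenberg inequalities \cite{WW}, for logarithmic Sobolev inequalities \cite{DS,CW} and for the critical inequality on hyperbolic space \cite{LSW}. For \eqref{stab} the question has, to our knowledge, remained open. We prove that \emph{a minimizer exists for all exponents when $d\le2$, and for all but finitely many exponents in each higher dimension}.

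\subsection{Two obstructions to existence}

As in \cite{Ko2}, there are two energy levels at which a minimizing sequence may fail to produce a minimizer. Two copies of $Q$ moving away from each other give the value $2-2^{2/q}$. This level is excluded by the attraction between the two copies.

The serious obstruction comes from sequences that approach $\M$. The lowest value they can reach is
\begin{equation}\label{cspec}
\cs(q):=1-\frac p\mu ,
\end{equation}
where $\mu$ is the smallest eigenvalue larger than $p$ of the problem
\begin{equation}\label{ev}
(1-\Delta)\varphi=\mu\,Q^{p-1}\varphi,\qquad \varphi\in H^1(\R^d).
\end{equation}
In the critical case, K\"onig \cite{Ko1} gets below the analogous level by expanding to third order along a suitable spherical harmonic. For \eqref{ev} with $d\ge2$ there is no formula for $Q$, for $\mu$ or for $\varphi$. Symmetry does not decide the matter either. We shall see that $\varphi$ is radial and changes sign, so that the third-order coefficient $\int Q^{p-2}\varphi^3$ has no evident sign. A related difficulty occurs for the Yamabe problem in \cite{AKRW}, where the strict local inequality is a hypothesis of the existence theorem.

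\subsection{Main results}

Functions are real-valued, except in Remark \ref{complex}. One always has $c(q)\le\cs(q)$, and we set
\[
E_d:=\{q\in(2,2^*):\ c(q)=\cs(q)\}.
\]
Our first result says that equality is exceptional.

\begin{theorem}\label{thm1}
The sets $E_1$ and $E_2$ are empty. For $d\ge3$ the set $E_d$ is finite, and it contains no exponent
\[
q\le q_d:=2+\frac{20}{7d-12}.
\]
\end{theorem}

The explicit range includes the cubic equation ($q=4$) for $d\le3$ and the mass-critical exponent $q=2+\frac4d$ for $d\le6$. From Theorem \ref{thm1} we deduce the existence of minimizers.

\begin{theorem}\label{thm2}
Let $d\ge1$ and $2<q<2^*$. Every minimizing sequence for \eqref{stab} with $\|u_n\|=1$ has a subsequence that converges in $H^1(\R^d)$ after translations. If $q\notin E_d$, the limit $u$ lies outside $\M$ and satisfies $\E(u)=c(q)$.
\end{theorem}

Thus, for every exponent, either $c(q)$ is attained or it is given by \eqref{cspec}. We do not know whether $E_d$ is empty for $d\ge3$; see Remark \ref{sign}.

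We describe the proof of Theorem \ref{thm1}. We first show that $\mu$ is a radial eigenvalue. The third-order coefficient is then, up to a positive factor, the skewness of $\varphi/Q$ under the probability measure proportional to $Q^q\,dx$. We parametrize the radius by the mass it encloses. In this variable the skewness is positive as soon as the function $r^{2(d-1)/(q+2)}Q(r)$ is larger at each quantile $m<\frac12$ than at the quantile $1-m$. This function is the one used by Kabeya and Tanaka \cite{KT} in the uniqueness theory for ground states. It solves a one-dimensional equation without friction, which allows us to compare its ascending and descending branches when $d=2$ or $q\le q_d$.

The skewness is analytic in $q$, so its zeros can accumulate only at $2^*$. Near $2^*$ we use a different competitor, at a fixed distance from $\M$, which is built from the almost unbroken dilation symmetry. The proof of Theorem \ref{thm2} uses the Brezis--Lieb type argument of \cite{Ko2}, which we give in full.

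\section{Preliminaries}

We write
\[
P=Q^{p-1},\qquad Z=\|Q\|^2=\int_{\R^d}Q^q,\qquad R=(1-\Delta)^{-1},\qquad Q_y=Q(\cdot-y),
\]
so that $S=Z^{1-2/q}$. The scalar products of $H^1$ and $L^2$ are $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$. Radial functions are regarded as functions of $r=|x|$.

Besides uniqueness, we use two known facts. The function $Q$ is smooth, $Q'<0$ for $r>0$, and as $r\to\infty$ one has $Q'/Q\to-1$ and $r^{(d-1)/2}e^rQ\to\mathrm{const}>0$; see \cite{GNN}. The kernel of $L_+=1-\Delta-pP$ is spanned by $\partial_1Q,\dots,\partial_dQ$; see \cite{We,Kw,CGNT}.

Projecting onto the lines $\R Q_y$ gives, as in \cite{DEFFL},
\begin{equation}\label{dist}
\dist(u,\M)^2=\|u\|^2-\mathsf m(u),\qquad \mathsf m(u):=Z^{-1}\max_{y\in\R^d}\langle u,Q_y\rangle^2 .
\end{equation}
The maximum exists because $\langle u,Q_y\rangle\to0$ as $|y|\to\infty$.

\begin{lemma}\label{decay}
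For $\alpha>0$, $\alpha\ne1$, one has $R(Q^\alpha)\le C_\alpha Q^{\min\{\alpha,1\}}$. Every eigenfunction of \eqref{ev}, for any eigenvalue, is bounded in absolute value by a multiple of $Q$.
\end{lemma}

\begin{proof}
By \eqref{nls},
\[
(1-\Delta)Q^\alpha=\big[(1-\alpha)\big(1+\alpha (Q'/Q)^2\big)+\alpha P\big]Q^\alpha .
\]
For $\alpha<1$ this gives $(1-\alpha)Q^\alpha\le(1-\Delta)Q^\alpha$. For $\alpha>1$ it gives $(\alpha-1)Q^\alpha\le(1-\Delta)(CQ-Q^\alpha)$ with $C=\alpha Q(0)^{\alpha-1}$. The first claim follows since $R$ preserves positivity. An eigenfunction is bounded by elliptic regularity and satisfies $|\varphi|\le CR(Q^{p-1}|\varphi|)$. Finitely many applications of the first claim give the second.
\end{proof}

The spectrum of \eqref{ev} is discrete. Let $\mu_{\ell,1}<\mu_{\ell,2}<\dots$ be the eigenvalues with angular momentum $\ell$; for $d=1$, the values $\ell=0,1$ stand for even and odd functions. Each is a simple eigenvalue of the corresponding radial equation. Since $Q>0$ and $-Q'>0$, we have $\mu_{0,1}=1$ and $\mu_{1,1}=p$. The second variation of \eqref{sob} gives $\mu_{0,2}\ge p$, and non-degeneracy gives $\mu_{0,2}>p$.

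The next lemma identifies $\mu$. Its second step is a case of the ordering of levels for potentials concave in $r^2$, due to Baumgartner, Grosse and Martin \cite{BGM}. We include a direct proof.

\begin{lemma}\label{order}
One has $\mu=\mu_{0,2}$.
\end{lemma}

\begin{proof}
By the min-max principle, $\mu_{\ell,k}$ is non-decreasing in $\ell$. It is therefore enough to prove $\mu_{0,2}\le\mu_{2,1}$ for $d\ge2$.

\emph{Step 1. The function $z=-Q'/(rQ)>0$ is non-increasing.} Equation \eqref{nls} reads $rz'=r^2z^2-dz+P-1$. Differentiating it, we find that $J=r^{d+1}Q^2z'$ satisfies
\[
J'=r^{d+1}Q^2z\,\big(2z-(p-1)P\big),\qquad J(0)=J(\infty)=0 .
\]
Suppose that $J>0$ on a maximal interval $(r_1,r_2)$. There $2z-(p-1)P$ is increasing. It is positive at points arbitrarily close to $r_1$, because $J(r_1)=0$. Hence $J$ increases on the whole interval, which contradicts $J(r_2)=0$.

\emph{Step 2.} Put $V=1-\mu_{2,1}P$ and $L=\partial_r^2+\frac{d-1}r\partial_r-V$. The first eigenfunction with $\ell=2$ has a radial part $\psi>0$ with $L\psi=2d\,\psi/r^2$. The function $\psi/r^2$ is smooth and positive at the origin, and $\psi$ decays exponentially together with its derivatives. Differentiation gives
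\[
L\zeta=2h\,\frac{\psi}{r^2},\qquad\text{where}\quad \zeta:=\frac{\psi'}r+\frac{d\,\psi}{r^2},\quad h:=\frac r2V'-V .
\]
By Step 1, $V'/r=\mu_{2,1}(p-1)Pz$ is decreasing. Since $h'=\frac{r^2}2(V'/r)'$, so is $h$. The ratio $g=\zeta/\psi$ satisfies
\[
(r^{d-1}\psi^2g')'=2r^{d-3}\psi^2(h-dg),
\]
and $r^{d-1}\psi^2g'$ vanishes at $0$ and at $\infty$. As $g\to+\infty$ for $r\to0$, the function $h-dg$ is negative near $0$. It must therefore have a first zero $r_0$, and $g'<0$ on $(0,r_0]$.

Consequently $w=\zeta-g(r_0)\psi$ is positive on $[0,r_0)$ and negative just to the right of $r_0$. Moreover,
\[
Lw=2\big(h-h(r_0)\big)\psi/r^2 .
\]
The radial $H^1$ functions $w_1=w\mathbf 1_{\{r<r_0\}}$ and $w_2=\min\{w,0\}\mathbf 1_{\{r>r_0\}}$ are non-zero, are supported on opposite sides of $r_0$, and satisfy
\[
\|w_i\|^2-\mu_{2,1}\int Pw_i^2=-\int w_i\,Lw\le0 .
\]
The min-max principle yields $\mu_{0,2}\le\mu_{2,1}$.
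\end{proof}

From now on $\varphi$ is the radial eigenfunction for $\mu$, normalized by $\int P\varphi^2=Z$ and $\varphi(0)<0$. By Sturm's theory it changes sign exactly once in $r$. The function $f=\varphi/Q$ is bounded by Lemma \ref{decay}. It has mean $0$ and variance $1$ under $Z^{-1}Q^q\,dx$, and its skewness is
\[
\Sigma(q):=Z^{-1}\int_{\R^d}f^3\,Q^q\,dx .
\]
The two parts of the next lemma are the expansions of \cite{BE} and \cite{Ko1} in our setting.

\begin{lemma}\label{local}
\emph{(i)} If $u_n\notin\M$, $\|u_n\|=1$ and $\dist(u_n,\M)\to0$, then $\liminf\E(u_n)\ge\cs(q)$.

\emph{(ii)} One has $c(q)\le\cs(q)$, and the inequality is strict if $\Sigma(q)\ne0$.
\end{lemma}

\begin{proof}
(i) After a translation and multiplication by a constant, we may assume that $Q$ is a nearest point of $\M$. Then $u_n=Q+w_n$, where $w_n\to0$ is orthogonal to $Q$ and to all $\partial_jQ$. The deficit is a $C^2$ functional on $H^1$, so it equals
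\[
\|w_n\|^2-p\int Pw_n^2+o(\|w_n\|^2)\ \ge\ \big(1-\tfrac p\mu+o(1)\big)\|w_n\|^2 .
\]

(ii) The bounded smooth function $y\mapsto\langle\varphi,Q_y\rangle$ vanishes at $0$ together with its gradient. On the other hand, $Z-\langle Q,Q_y\rangle=\frac12\|Q-Q_y\|^2$ is at least a positive multiple of $\min\{1,|y|^2\}$, and $\langle Q,Q_y\rangle>0$. Hence $\mathsf m(Q+t\varphi)=Z$ for small $|t|$, that is, $\dist(Q+t\varphi,\M)^2=\mu Zt^2$. Since $f$ is bounded,
\[
S\|Q(1+tf)\|_q^2=Z\Big(1+pt^2+\frac{p(p-1)}3\Sigma(q)t^3+O(t^4)\Big).
\]
Therefore
\[
\E(Q+t\varphi)=\cs(q)-\frac{p(p-1)}{3\mu}\Sigma(q)\,t+O(t^2),
\]
and $t$ may have either sign.
\end{proof}

We shall find the sign of $\Sigma$ from the following one-dimensional lemma. The last part of its proof is a classical criterion for skewness; compare \cite{vZ}.

\begin{lemma}\label{skew}
Let $f\in C^1(0,1)$ be bounded with $\int_0^1f=0$, and suppose that $U(m):=-\int_0^mf$ is positive on $(0,1)$. Assume that $f'=\rho U$, where
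\[
0<\rho(m)<\rho(1-m)\qquad\text{for }0<m<\tfrac12 .
\]
Then $\int_0^1f^3>0$.
\end{lemma}

\begin{proof}
We work on $(0,\frac12)$ and denote composition with $m\mapsto1-m$ by a tilde. Since $U''=-\rho U$,
\[
(U\tilde U'-U'\tilde U)'=-(\tilde\rho-\rho)U\tilde U<0 .
\]
This Wronskian vanishes at $m=0$, so $\tilde U/U$ is decreasing. It equals $1$ at $m=\frac12$, and hence $\tilde U>U$. It follows that $(f+\tilde f)'=\rho U-\tilde\rho\tilde U<0$.

Having integral zero, $f+\tilde f$ passes from positive to negative values at a single point $m_0$. Put $\alpha=\tilde f(m_0)=-f(m_0)$. Because $f$ is strictly increasing, we have $\alpha>0$, and
\[
f<-\alpha,\ \ \tilde f>\alpha\quad\text{on }(0,m_0),\qquad |f|,|\tilde f|<\alpha\quad\text{on }(m_0,\tfrac12).
\]
Thus the two factors in
\[
\int_0^1f^3=\int_0^{1/2}(f+\tilde f)\,(f^2-f\tilde f+\tilde f^2-3\alpha^2)
\]
have the same strict sign for $m\neq m_0$.
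\end{proof}

\section{Proof of Theorem \ref{thm1}}

The theorem rests on three statements about the dependence on $q$.

\begin{proposition}\label{main}
\emph{(i)} If $d\le2$, or if $d\ge3$ and $q\le q_d$, then $\Sigma(q)>0$.

\emph{(ii)} The function $\Sigma$ is real analytic on $(2,2^*)$.

\emph{(iii)} If $d\ge3$, there is $\bar q<2^*$ such that $c(q)<\cs(q)$ for all $q\in(\bar q,2^*)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{local}, $\Sigma$ vanishes on $E_d$. So (i) settles the case $d\le2$. For $d\ge3$, (i) and (iii) show that $E_d$ is contained in $(q_d,\bar q]$. By (i) and (ii), $\Sigma$ has only finitely many zeros in the compact set $[q_d,\bar q]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}(i)]
\emph{Step 1. Reduction to a comparison of quantiles.} Put
\[
Z_0=\int_0^\infty Q^qr^{d-1}\,dr,\qquad m(r)=Z_0^{-1}\int_0^rQ(t)^qt^{d-1}\,dt,
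\]
and
\[
v=r^\beta Q,\qquad \beta=\frac{2(d-1)}{q+2}.
\]
The function $f=\varphi/Q$ solves $-(r^{d-1}Q^2f')'=(\mu-1)r^{d-1}Q^qf$. Integrating from $0$ and passing to the variable $m\in(0,1)$, we obtain
\[
\frac{df}{dm}=(\mu-1)Z_0^2\,v^{-(q+2)}\,U,\qquad U(m)=-\int_0^mf .
\]
Here $U>0$, because $f$ has mean zero and changes sign once, from negative to positive. By Lemma \ref{skew} it suffices to show that $v$, as a function of $m$, satisfies
\begin{equation}\label{quant}
v(m)>v(1-m)\qquad\text{for }0<m<\tfrac12 .
\end{equation}
For $d=1$ this holds because $v=Q$ is decreasing. Let $d\ge2$ from now on.

\emph{Step 2. The equation for $v$.} Set
\[
\theta=\frac{(d-1)(q-2)}{q+2}\in(0,1),\qquad s=\frac{r^{1-\theta}}{1-\theta}.
\]
The bound $\theta<1$ is equivalent to $q<2^*$. Using $d-1-2\beta=\theta=\beta(q-2)/2$, one finds $Z_0\,dm=v^q\,ds$ and
\begin{equation}\label{KT}
v_{ss}=Gv-v^p,\qquad G=r^{2\theta}+\beta(d-2-\beta)\,r^{2\theta-2}.
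\end{equation}
We regard $G$ as a function of $s$. If $d=2$, then $G'>0$. If $d\ge3$, then $\beta<d-2$, so that
\begin{equation}\label{G}
G(s)=as^n+bs^{-2},\qquad a,b>0,\quad n=\frac{2\theta}{1-\theta},
\end{equation}
and $G'$ has a single zero, where it changes from negative to positive. The condition $q\le q_d$ says exactly that $\theta\le\frac57$, that is, $n\le5$.

The energy $H=\frac12v_s^2-\frac12Gv^2+\frac1qv^q$ satisfies $H_s=-\frac12G'v^2$ and tends to $0$ at infinity. For $d\ge3$ we have $\theta+\beta>1$, so $v_s$, $Gv^2$ and $H$ also tend to $0$ as $s\to0$. In both cases $H>0$ on $(0,\infty)$. At a critical point of $v$ this gives $v^{p-1}>\max\{\frac q2G,0\}\ge G$, and hence $v_{ss}<0$. Since $v$ vanishes at both ends, it has a single critical point, at which it takes its maximum $\bar v$.

\emph{Step 3. The function $v$ rises faster than it falls.} For $0<t<\bar v$, let $s_1(t)<s_2(t)$ be the two solutions of $v(s)=t$, and put $w_i(t)=|v_s(s_i(t))|$. We claim that
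\[
Y:=\tfrac12(w_1^2-w_2^2)>0\qquad\text{on }(0,\bar v).
\]
By \eqref{KT},
\[
Y'(t)=t\,\big(G(s_1)-G(s_2)\big),\qquad Y(\bar v)=0 .
\]
For $d=2$ we have $Y'<0$, and the claim follows.

For $d\ge3$ we also have $Y(0+)=0$. If the claim fails, $Y$ has an interior minimum point $t$ with $Y(t)\le0$. At this point $w_1\le w_2$ and $G(s_1)=G(s_2)$, so in particular $G'(s_1)<0$. Therefore
\[
Y''(t)=t\Big(\frac{G'(s_1)}{w_1}+\frac{G'(s_2)}{w_2}\Big)\le\frac t{w_2}\big(G'(s_1)+G'(s_2)\big).
\]
Since $n\le5$, the right side is negative by Lemma \ref{slopes}. This is impossible at a minimum, and the claim is proved.

\emph{Step 4. Conclusion.} The masses of $\{s<s_1(t)\}$ and $\{s>s_2(t)\}$ are
\[
m_i(t)=Z_0^{-1}\int_0^t\frac{\sigma^q}{w_i(\sigma)}\,d\sigma,\qquad i=1,2.
\]
By Step 3, $m_1<m_2$. Thus $v$ takes its maximum at the quantile $\bar m=m_1(\bar v)<\frac12$. For $\bar m\le m<\frac12$, inequality \eqref{quant} follows from the monotonicity of $v$ on $[\bar m,1)$. For $m<\bar m$, put $t=v(m)$. Then $1-m=1-m_1(t)>1-m_2(t)$, which gives $v(1-m)<t$.
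\end{proof}

\begin{proof}[Proof of Proposition \ref{main}(ii)]
Fix an exponent $p_\circ$ with ground state $Q_\circ$, and let $\eta=(p_\circ-1)/2$. Let $X$ be the Banach algebra of bounded continuous radial functions. By Lemma \ref{decay},
\[
Tg:=Q_\circ^{-1}R(Q_\circ^{1+\eta}g)
\]
defines a bounded operator on $X$.

If $\chi\in X$ vanishes at infinity, then $g\mapsto T(\chi g)$ is compact. Indeed, by approximation we may take $\chi$ supported in a ball. On that ball the Arzel\`a--Ascoli theorem applies. Outside it, $R(Q_\circ^{1+\eta}\chi g)$ is a multiple of the Green function of $1-\Delta$, and so ranges in a one-dimensional space.

The map
\[
(p,w)\mapsto w-T\big(Q_\circ^{\,p-1-\eta}w^p\big)\in X
\]
is analytic near $(p_\circ,1)$ and vanishes at that point. Its derivative in $w$ there is the identity minus a compact operator. It is injective because $L_+$ has no radial kernel. The analytic implicit function theorem gives an analytic curve of positive zeros $w_p$. Then $Q_\circ w_p$ is a positive radial $H^1$ solution of \eqref{nls}, so it is the ground state for the exponent $p$.

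Now $K_pg=T(Q_\circ^{\,p-1-\eta}w_p^{p-1}g)$ is an analytic family of compact operators on $X$. By Lemma \ref{decay}, the non-zero eigenvalues of $K_p$ are exactly the numbers $1/\mu_{0,k}$. They are algebraically simple, since they are geometrically simple and $K_p$ is symmetric for the scalar product $\int gh\,PQ_\circ^2$. By analytic perturbation theory \cite[Chapter VII, \S1]{Ka}, the second eigenvalue has an eigenvector $g_p\in X$ that is analytic in $p$, with $g_p(0)<0$. Finally,
\[
\Sigma=I_0^{1/2}I_2^{-3/2}I_3,\qquad I_k=\int (g_p/w_p)^k\,(Q_\circ w_p)^{p+1},
\]
and each $I_k$ is analytic in $p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}(iii)]
All limits are taken as $q\uparrow2^*$, that is, as
\[
\delta:=1-d\Big(\frac12-\frac1q\Big)\downarrow0 .
\]
The dilations $Q_{(\tau)}(x)=e^{\tau d/q}Q(e^\tau x)$ preserve the $L^q$ norm, and
\begin{equation}\label{dil}
\|Q_{(\tau)}\|^2=e^{2\delta\tau}\|\nabla Q\|_2^2+e^{-2(1-\delta)\tau}\|Q\|_2^2 .
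\end{equation}
This is minimal at $\tau=0$, which gives $\|Q\|_2^2=\delta Z$. We write $\dot Q=x\cdot\nabla Q+\frac dqQ$. For the Talenti bubble
\[
B(x)=\Big(1+\frac{|x|^2}{d(d-2)}\Big)^{-\frac{d-2}2}
\]
we define $B_{(\tau)}$ and $\dot B$ in the same way, with $2^*$ in place of $q$. Set
\[
b_*=\frac{\|\nabla\dot B\|_2^2}{\|\nabla B\|_2^2},\qquad
D(\tau)=1-\frac{(\nabla B_{(\tau)},\nabla B)^2}{\|\nabla B\|_2^4}.
\]
The function $D$ is smooth and even, so $D(\tau)=b_*\tau^2+O(\tau^4)$.

Put $j=1$ if $d=3$ and $j=2$ if $d\ge4$. We shall prove that, for each fixed $\tau\ne0$,
\begin{equation}\label{two}
\limsup\frac{c(q)}\delta\le\frac{2(e^{-j\tau}-1+j\tau)}{j\,D(\tau)},
\qquad
\liminf\frac{\cs(q)}\delta\ge\frac j{b_*}.
\end{equation}
The first bound equals $\frac j{b_*}\big(1-\frac j3\tau+O(\tau^2)\big)$, so a small $\tau>0$ proves (iii). The facts that we need about the convergence of $Q$ to $B$ are collected in Lemma \ref{limit}. In particular, $Z$ has a positive finite limit, and $Q(r)\to0$ for each $r>0$.

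\emph{Step 1. The momentum distribution of $Q$.} Consider the probability measure
\[
d\nu=\frac{|\widehat Q(\xi)|^2}{\|Q\|_2^2}\,d\xi=\frac{|\widehat{Q^p}(\xi)|^2}{\delta Z\,(1+|\xi|^2)^2}\,d\xi .
\]
Integrating \eqref{nls} gives $\int Q=\int Q^p$. Hence $\int_{|x|>r}Q^p\le P(r)\int Q^p$, and
\[
\big|\widehat{Q^p}(\xi)/\widehat{Q^p}(0)-1\big|\le r|\xi|+2P(r)\qquad\text{for all }r>0 .
\]
So the ratio $\widehat{Q^p}/\widehat{Q^p}(0)$, whose modulus is at most $1$, tends to $1$ locally uniformly. For $d=3$ it follows that $\nu$ converges in total variation to $\pi^{-2}(1+|\xi|^2)^{-2}d\xi$. For $d\ge4$ the function $(1+|\xi|^2)^{-2}$ is not integrable, and the $\nu$-measure of every ball tends to $0$. Evaluating the limiting integrals, we get for fixed $\omega>0$
\begin{equation}\label{nu}
\int\frac{(\omega^2-1)(1+|\xi|^2)}{\omega^2+|\xi|^2}\,d\nu\to\frac2j(\omega^j-1),
\qquad
\int\frac{d\nu}{1+|\xi|^2}\to\frac{2-j}4 .
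\end{equation}

\emph{Step 2. The upper bound for $c(q)$.} Let $u_\tau=R(Q_{(\tau)}^p)$ and $k=\|u_\tau\|^2/Z$. By H\"older's inequality,
\[
Zk=(Q_{(\tau)}^p,u_\tau)\le Z^{1-1/q}\|u_\tau\|_q ,
\]
so that
\begin{equation}\label{def}
\|u_\tau\|^2-S\|u_\tau\|_q^2\le Zk(1-k).
\end{equation}
With $\omega=e^{-\tau}$, Plancherel's theorem gives
\[
k=\frac{e^{-2\delta\tau}}Z\int\frac{|\widehat{Q^p}|^2}{\omega^2+|\xi|^2}\,d\xi
=e^{-2\delta\tau}\Big(1-\delta\int\frac{(\omega^2-1)(1+|\xi|^2)}{\omega^2+|\xi|^2}\,d\nu\Big).
\]
By \eqref{nu}, $(1-k)/\delta\to\frac2j(e^{-j\tau}-1+j\tau)$.

Next, $\langle u_\tau,Q_{(\tau)}\rangle=Z$. Together with \eqref{dil}, this gives $\|u_\tau-Q_{(\tau)}\|^2=O(\delta)$. The positive function $y\mapsto\langle Q_{(\tau)},Q_y\rangle=\int Q_{(\tau)}Q_y^p$ is maximal at $y=0$, by the Hardy--Littlewood rearrangement inequality. Hence, by \eqref{dist} and Lemma \ref{limit},
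\[
Z^{-1}\dist(u_\tau,\M)^2=1-Z^{-2}\langle Q_{(\tau)},Q\rangle^2+o(1)\to D(\tau).
\]
Dividing \eqref{def} by the squared distance gives the first bound in \eqref{two}.

\emph{Step 3. The lower bound for $\cs(q)$.} Let $A=1-pP^{1/2}RP^{1/2}$ act on the radial functions in $L^2$ that are orthogonal to $P^{1/2}Q$. By Lemma \ref{order}, its lowest eigenvalue is $\cs(q)>0$. The rest of its spectrum lies in $[\gamma,1]$, where $\gamma=1-p/\mu_{0,3}$ stays away from $0$ by Lemma \ref{limit}. From $(A-\cs)(A-\gamma)\ge0$ and $A\ge0$ we obtain Temple's inequality in the form
\begin{equation}\label{temple}
\cs(q)\|\phi\|_2^2\ge(\phi,A\phi)-\gamma^{-1}\|A\phi\|_2^2 .
\end{equation}
We take $\phi=P^{1/2}\dot Q$, which is admissible since $\int Q^p\dot Q=0$. From $L_+\dot Q=-2Q+2\delta Q^p$ we get
\[
pR(P\dot Q)=\dot Q+2RQ-2\delta Q,\qquad A\phi=2P^{1/2}(\delta Q-RQ).
\]
Using $(\dot Q,Q)=-(1-\delta)\delta Z$ and \eqref{nu}, we find
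\begin{align*}
(\phi,A\phi)&=-2\big(R(P\dot Q),Q\big)\\
&=\frac{2\delta Z}p\Big(1+\delta-2\int\frac{d\nu}{1+|\xi|^2}\Big)=\frac{\delta Z}p\,\big(j+o(1)\big).
\end{align*}

To bound $A\phi$, fix $q_1>2^*$ with $H^2\subset L^{q_1}$. Then $\|RQ\|_2^2+\|RQ\|_{q_1}^2\le C\|Q\|_2^2\le C\delta$. Splitting at $|x|=r<1$ and using H\"older's inequality gives
\[
\int P\,(RQ)^2\le C\delta\big(r^{2d(1/q-1/q_1)}+P(r)\big).
\]
We let first $q\uparrow2^*$ and then $r\downarrow0$, and conclude that $\|A\phi\|_2^2=o(\delta)$. Since $p\|\phi\|_2^2/Z\to b_*$ by Lemma \ref{limit}, the second bound in \eqref{two} follows from \eqref{temple}.
\end{proof}

\begin{remark}\label{sign}
In part (i) the quotient is lowered by spreading $Q$ out, because $f$ is increasing and $t>0$. In part (iii) it is lowered by concentrating $Q$. This suggests that $\Sigma$ changes sign in $(q_d,2^*)$, but we do not prove this. At a zero of $\Sigma$, the third-order expansion gives no information on attainment.
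\end{remark}

\section{Proof of Theorem \ref{thm2}}

We begin with the second threshold, which is strict for every exponent.

\begin{proposition}\label{peak}
For all $d\ge1$ and $2<q<2^*$ one has $c(q)<2-2^{2/q}$.
\end{proposition}

\begin{proof}
Let $\kappa(y)=Z^{-1}\langle Q,Q_y\rangle=Z^{-1}\int Q^pQ_y$. This function is positive and even, tends to $0$ at infinity, and is less than $\kappa(0)=1$ for $y\neq0$. Since $|\nabla Q|\le CQ$, the function $\log\kappa$ is Lipschitz.

We take $u=Q+Q_x$ with $|x|\to\infty$ and put $\varepsilon=\kappa(x)$, so that $\|u\|^2=Z(2+2\varepsilon)$. Let $y$ maximize $\kappa(y)+\kappa(y-x)$. By symmetry we may assume $|y|\le|y-x|$. Then $\kappa(y-x)\to0$, which forces $\kappa(y)\to1$ and $y\to0$. Thus $\kappa(y-x)=\varepsilon+o(\varepsilon)$, and by \eqref{dist}
\[
Z^{-1}\dist(u,\M)^2\ge2+2\varepsilon-\big(1+\varepsilon+o(\varepsilon)\big)^2=1+o(\varepsilon).
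\]

For $a,b\ge0$, convexity gives $a(a+b)^p\ge a^q+pa^pb$. Adding the same inequality with $a$ and $b$ exchanged, we obtain $\|u\|_q^q\ge2Z(1+p\varepsilon)$. Therefore
\[
\E(u)\le2-2^{2/q}-2\Big(2^{2/q}\big(1-\tfrac1q\big)-1\Big)\varepsilon+o(\varepsilon).
\]
The function $t\mapsto2t\log2+\log(1-t)$ is strictly concave and vanishes at $0$ and at $\frac12$. Hence
\begin{equation}\label{elem}
2^{2/q}\big(1-\tfrac1q\big)>1,
\end{equation}
and the proposition follows.
\end{proof}

The splitting of $\mathsf m$ in the next lemma, and the concavity argument after it, are those of \cite{Ko2}.

\begin{lemma}\label{split}
If $g_n\rightharpoonup0$ in $H^1(\R^d)$ and $u\in H^1(\R^d)$, then
\[
\mathsf m(u+g_n)=\max\{\mathsf m(u),\mathsf m(g_n)\}+o(1).
\]
\end{lemma}

\begin{proof}
The function $\langle u,Q_y\rangle$ is uniformly small outside a large ball. On this ball $\langle g_n,Q_y\rangle\to0$ uniformly, because the corresponding translates $Q_y$ form a compact subset of $H^1$. So the supremum of the modulus of the sum is the larger of the two suprema, up to $o(1)$.
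\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Write $c=c(q)$. By \eqref{dist},
\begin{equation}\label{lin}
(1-c)\|w\|^2+c\,\mathsf m(w)-S\|w\|_q^2\ge0\qquad\text{for all }w\in H^1(\R^d),
\end{equation}
and the left side tends to $0$ along $(u_n)$. Since $0\le c<1$, the norms $\|u_n\|_q$ stay away from $0$. A bounded sequence in $H^1$ with this property has, after translations, a subsequence with a non-zero weak limit \cite{Li}. So we may assume that $u_n=u+g_n$, where $u\ne0$ and $g_n\to0$ weakly and almost everywhere. Passing to a further subsequence, we define
\begin{align*}
A_1&=\|u\|^2,& a_1&=S\|u\|_q^2,& M_1&=\mathsf m(u),\\
A_2&=\lim\|g_n\|^2,& a_2&=\lim S\|g_n\|_q^2,& M_2&=\lim\mathsf m(g_n).
\end{align*}
Then $a_i\le A_i$ and $a_1>0$. For $s,t\ge0$ we apply \eqref{lin} to $\sqrt s\,u+\sqrt t\,g_n$. Lemma \ref{split} and the Brezis--Lieb lemma \cite{BL} show that
\[
\Psi(s,t):=(1-c)(sA_1+tA_2)+c\max\{sM_1,tM_2\}-\big((sa_1)^{\frac q2}+(ta_2)^{\frac q2}\big)^{\frac2q}
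\]
is non-negative, and that $\Psi(1,1)=0$.

Suppose that $A_2>0$. Then $a_2>0$, since otherwise $\Psi(1,1)\ge\Psi(1,0)+(1-c)A_2>0$. If $M_1\ne M_2$, the function $t\mapsto\Psi(1,t)$ is strictly concave near $t=1$, so it cannot have a minimum there. Hence $M_1=M_2$.

The two indices now play the same role, and we may assume $a_2\le a_1$. Convexity in $a_2\in[0,a_1]$ gives
\[
(a_1^{q/2}+a_2^{q/2})^{2/q}\le a_1+(2^{2/q}-1)a_2 .
\]
Consequently, by Proposition \ref{peak},
\[
0=\Psi(1,1)\ge\Psi(1,0)+(1-c)A_2-(2^{2/q}-1)a_2\ge(2-2^{2/q}-c)A_2>0 .
\]
This contradiction shows that $A_2=0$, that is, $u_n\to u$ in $H^1(\R^d)$.

If $u\in\M$, then Lemma \ref{local} gives $c(q)=\cs(q)$, so $q\in E_d$. Otherwise $\E$ is continuous at $u$, and $\E(u)=c(q)$.
\end{proof}

\begin{remark}\label{complex}
For $q\notin E_d$ the best constant is also attained among complex-valued functions, with $\M$ replaced by $\{aQ_y: a\in\mathbb C,\ y\in\R^d\}$. A real function has the same distance to both manifolds, so the complex constant is at most $c(q)$. The compactness proof is unchanged. In Lemma \ref{local}(i), the imaginary part $w$ of the perturbation contributes $\|w\|^2-\int Pw^2\ge(1-\frac1p)\|w\|^2$. This creates no new obstruction, because $1-\frac1p>2-2^{2/q}>c(q)$ by \eqref{elem}.
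\end{remark}

\appendix

\section{Some computations}

Here we prove the two lemmas used for Proposition \ref{main}.

\begin{lemma}\label{slopes}
Let $G(s)=as^n+bs^{-2}$ with $a,b>0$ and $0<n\le5$. If $0<s_1<s_2$ and $G(s_1)=G(s_2)$, then $G'(s_1)+G'(s_2)<0$.
\end{lemma}

\begin{proof}
After rescaling $s$, we may assume $s_1=e^{-x}$ and $s_2=e^x$ with $x>0$. The hypothesis becomes $a\sinh nx=b\sinh2x$. Hence
\[
G'(s_1)+G'(s_2)=2a\sinh(nx)\,\big(F(n)-F(-2)\big),
\]
where
\[
F(n)=\frac{n\cosh((n-1)x)}{\sinh nx}=n\coth(nx)\cosh x-n\sinh x .
\]
The function $F$ is convex on $\R$, because $t\coth t$ is. It therefore suffices to show that $F(5)<F(-2)$. After clearing denominators, this reads
\[
\sinh8x+\tfrac72\sinh2x-\tfrac52\sinh6x>0 .
\]
For odd $k$, the coefficient of $x^k/k!$ on the left is $8^k+\frac72\,2^k-\frac52\,6^k$. It vanishes for $k=1,3$ and is positive for $k\ge5$.
\end{proof}

\begin{lemma}\label{limit}
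Let $d\ge3$. As $q\uparrow2^*$, the following hold.

\emph{(a)} $Z\to Z_*:=\|\nabla B\|_2^2$, and $Q(r)\to0$ for each $r>0$.

\emph{(b)} $\langle Q_{(\tau)},Q\rangle\to(\nabla B_{(\tau)},\nabla B)$ for each $\tau$, and $p\int P\dot Q^2\to\|\nabla\dot B\|_2^2$.

\emph{(c)} $\liminf\mu_{0,3}>p_*:=2^*-1$.
\end{lemma}

\begin{proof}
(a) We have $-\Delta B=B^{p_*}$, and $Z_*^{2/d}$ is the critical Sobolev constant. Testing \eqref{sob} with fixed, highly concentrated functions in $C_c^\infty$ shows that $\limsup S\le Z_*^{2/d}$, that is, $\limsup Z\le Z_*$. Since $Q$ is decreasing and $\|Q\|_2^2=\delta Z\to0$, we get $Q(r)\to0$ for $r>0$.

Put $\lambda=Q(0)^{(p-1)/2}\ge1$ and $\tilde Q(x)=Q(x/\lambda)/Q(0)$. Then
\[
-\Delta\tilde Q+\lambda^{-2}\tilde Q=\tilde Q^p,\qquad\tilde Q(0)=1 .
\]
With $\tilde Z=\lambda^{d-2q/(q-2)}Z\le Z$, we have
\[
\int\tilde Q^q=\tilde Z,\qquad\|\nabla\tilde Q\|_2^2=(1-\delta)\tilde Z,\qquad\lambda^{-2}\|\tilde Q\|_2^2=\delta\tilde Z .
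\]
From $-\Delta\tilde Q\le1$ we get $\tilde Q\ge1-\frac{r^2}{2d}$, so the last identity forces $\lambda\to\infty$. By continuous dependence for the radial equation, $\tilde Q\to B$ in $C^1_{\mathrm{loc}}$. Fatou's lemma gives $\liminf\tilde Z\ge Z_*$. Hence both $Z$ and $\tilde Z$ tend to $Z_*$, and
\begin{equation}\label{conv}
\nabla\tilde Q\to\nabla B\ \text{ in }L^2,\qquad\tilde Q^q\to B^{2^*}\ \text{ in }L^1 .
\end{equation}

(b) The rescaling multiplies both quantities by $\tilde Z/Z\to1$. The first limit thus follows from \eqref{conv} and $\|Q\|_2\to0$.

For the second, we show that the scale-invariant quantity $\sup_rr^2P(r)$ stays bounded. Testing $1-\Delta-P\ge0$ with the Dirichlet ground state of the ball of radius $r$ gives $P(r)\le1+Cr^{-2}$, which suffices for $r\le1$. For $r\ge1$ and $q$ close to $2^*$ we have $P\le\frac34$, so $Q(r)\le Q(1)e^{-(r-1)/2}$ by the maximum principle. This proves the bound.

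The rescaled version of the integrand $P\dot Q^2$ is therefore at most $C(|\nabla\tilde Q|^2+\tilde Q^q)$. By \eqref{conv} we may pass to the limit, and we obtain $p_*\int B^{p_*-1}\dot B^2=\|\nabla\dot B\|_2^2$.

(c) Suppose that $\mu_{0,3}\le p_*+o(1)$ along a sequence. We rescale the first three radial eigenfunctions and take them orthonormal in $L^2(\tilde Q^{p-1}dx)$. On their span,
\[
\tilde Z^{1-2/q}\|w\|_q^2\le\|\nabla w\|_2^2+\lambda^{-2}\|w\|_2^2\le\big(p_*+o(1)\big)\int\tilde Q^{p-1}w^2 .
\]
Along a subsequence, the three functions converge weakly in $\dot H^1$ and strongly in $L^2_{\mathrm{loc}}$. By \eqref{conv} and the bound
\[
\int_{|x|>r}\tilde Q^{p-1}w^2\le\Big(\int_{|x|>r}\tilde Q^q\Big)^{1-2/q}\|w\|_q^2 ,
\]
the limits are orthonormal in $L^2(B^{p_*-1}dx)$. They span a three-dimensional space of radial functions on which $\|\nabla w\|_2^2\le p_*\int B^{p_*-1}w^2$. But by \cite{BE}, the problem $-\Delta w=\mu B^{p_*-1}w$ has only two independent radial eigenfunctions with eigenvalue at most $p_*$, namely $B$ and $\dot B$. This is a contradiction.
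\end{proof}

\end{document}
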